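\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\push}{push}

\begin{document}

\title[From Halting to Planar Stability]{Many-one Reduction from the Halting Problem to Stability of Continuous Piecewise Affine Maps in the Plane}
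\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global convergence, global asymptotic stability, mortality, and nilpotence are four ways to require that all orbits of a map approach the origin.
For continuous piecewise affine maps, Blondel, Bournez, Koiran, and Tsitsiklis showed in 2001 that these properties are undecidable in dimension three.
They are decidable in dimension one, and dimension two was left open.

We show that all four properties are undecidable in dimension two, by many-one reduction from the halting problem.
The result holds for maps with a fixed number of affine pieces, bounded image, and no periodic point besides the origin.
The reduction adapts Hooper's nested simulation to a two-stack machine whose stacks are real numbers and whose step function is continuous.
Continuity makes this machine faulty, and the construction ensures that no run survives a fault.
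As consequences in dimension three, Lyapunov stability of continuous conewise linear maps is undecidable, and the topological entropy of continuous piecewise affine maps cannot be approximated.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\emph{Stability of piecewise affine maps} comprises four decision problems.
An instance is a map $f : \bbR^d \to \bbR^d$ with $f(0) = 0$, given by finitely many rational polyhedra that cover $\bbR^d$ (the \emph{pieces}) and a rational affine formula on each of them.
One asks whether $f$ is
\begin{itemize}
\item \emph{globally convergent}: every orbit $p, f(p), f^2(p), \ldots$ converges to $0$;
\item \emph{globally asymptotically stable}: $f$ is globally convergent and $0$ is Lyapunov stable\footnote{For every $\varepsilon > 0$ there is a $\delta > 0$ such that orbits starting within distance $\delta$ of $0$ stay within distance $\varepsilon$ of $0$.};
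\item \emph{mortal}: every orbit contains $0$;
\item \emph{nilpotent}: some iterate $f^n$ is identically $0$.
\end{itemize}

Piecewise affine maps of the plane can simulate Turing machines~\cite{Moo90,KCG94}, so questions about a single orbit are undecidable.
Questions about all orbits are more delicate, because most points do not encode any stage of the intended computation.
Blondel, Bournez, Koiran, Papadimitriou, and Tsitsiklis~\cite{BBKPT01} proved that global convergence, global asymptotic stability, and mortality are undecidable in dimension two if \emph{discontinuous} maps are admitted (see~\cite{BA15} for maps on the integers).
For \emph{continuous} maps, the four problems are decidable in dimension one~\cite{BBKPT01,BBKT01} and undecidable in dimension three~\cite[Theorem~7.1]{BBKT01}.
These works leave open the case of continuous maps in dimension two.

Continuous maps are the ones that arise from linear systems under saturation, ReLU network feedback~\cite{Kor21}, or model predictive control~\cite{Lof26}.
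To our knowledge, the bound of three on the dimension has not been improved.
For instance, it is the starting point of L\"ofberg's recent undecidability result for model predictive control with three states~\cite{Lof26}.
Two obstacles stand in the way of a planar version.

First, the known treatment of malformed points uses a spare coordinate.
Two coordinates hold the two halves of a Turing machine tape, and a third can record that the orbit has left the set of valid encodings~\cite{BBKT01}.
Recent work in continuous time also relies on such monitoring coordinates~\cite{BK26}.
In the plane, the tape occupies both coordinates.

Second, a continuous map cannot branch cleanly.
Between two encodings that take different branches lies a segment of malformed points.
The image of this segment is a path, which in general passes through other valid encodings.
In effect, the machine may have a stack overwritten and then carry on.
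A machine that halts from every configuration can run forever under such faults.
Hooper's theorem on Turing machine immortality~\cite{Hoo66}, on which~\cite{BBKT01} is based, gives no control over them.

We settle the planar case by building a machine that tolerates these faults.
The plan comes from Dudenhefner's reduction from halting to semi-unification~\cite{Dud23}.
That work does not take immortality as given.
It applies Hooper's \emph{nested simulation} directly to a tailored model of computation, and obtains a two-stack machine that is uniformly bounded exactly when the given computation halts.
We do the same for a two-stack machine with real stacks and a continuous step function.
Two further ingredients deal with faults.
Faults can only shorten the counter on top of a stack, as in lossy counter machines~\cite{May03}.
In addition, a fault leaves a trace that stays visible in the \emph{ratio} of the two stacks, even under a long counter.
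A test of this ratio takes over the role of the third coordinate.

The resulting maps differ from each other only in one numerical parameter.
Hence, undecidability holds for a fixed number of pieces.

\subsection*{Synopsis}
The argument is a chain of three many-one reductions.
The only undecidability result it assumes is the one for counter machines~\cite{Min67}.

\begin{description}
\item[Section~\ref{sec:rec}] Turing machine halting is reduced to the halting problem of one fixed halving recurrence (Lemma~\ref{lem:rec}).
Such a recurrence can be evaluated recursively with one counter per stack.
\item[Section~\ref{sec:sm}] Halting of the recurrence is reduced to uniform mortality of continuous two-stack machines (Lemma~\ref{lem:machine}).
This step contains the nested simulation and the analysis of faults.
\item[Section~\ref{sec:pam}] Continuous two-stack machines are embedded into the plane (Lemma~\ref{lem:embed}), which gives the main result (Theorem~\ref{thm:main}) and two consequences in dimension three.
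\item[Section~\ref{sec:concl}] Summary and remaining questions.
\end{description}

\section{Halving Recurrences}
\label{sec:rec}

In this section we recast the halting problem as a question about a sequence in which each letter is determined by its predecessor and by the letter at half the index.
We write $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

\begin{definition}[Halving Recurrence ($\Rec$)]
\label{def:rec}
A \emph{halving recurrence} $\Rec$ consists of a finite set $A$, two distinct letters $a_0, \dagger \in A$, and a function $F : A \times A \times \{0,1\} \times \{0,1\} \to A$.
On \emph{input} $\ell \in \bbN$ it generates the sequence $a_0, a_1, \ldots$ given by
\[ a_{2n+b+1} = F(a_{2n+b},\, a_n,\, b,\, [n < \ell]) \qquad (n \in \bbN,\ b \in \{0,1\}). \]
We say that $\Rec$ \emph{halts} on $\ell$ if $a_j = \dagger$ for some $j$.
\end{definition}

\begin{problem}[$\Rec$-Halting]
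\label{prb:rec}
Given $\ell \in \bbN$, does $\Rec$ halt on $\ell$?
\end{problem}

A halving recurrence can describe a queue that loses one symbol and gains two in each step.
The next proof is the standard simulation of counters by a queue, padded to this format.

\begin{lemma}
\label{lem:rec}
There is a halving recurrence $\Rec$ such that Turing machine halting many-one reduces to $\Rec$-halting (Problem~\ref{prb:rec}).
\end{lemma}

\begin{proof}
A counter machine has counters $1, \ldots, k$ and finitely many instructions, starting at index $0$.
The instruction at index $i$ either halts, or increments a counter and jumps to $i'$, or tries to decrement a counter, jumping to $i'$ on success and to $i''$ if the counter is zero.
Counter machines compute all partial recursive functions~\cite[Chapter~11]{Min67}.
So we can fix a counter machine $\mathcal{M}$ such that Turing machine halting many-one reduces to the set of those $\ell$ for which $\mathcal{M}$ halts from the counter values $(\ell, 0, \ldots, 0)$.

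Consider a queue over $\{1, \ldots, k, \#, \square\}$ with initial content $\square\square$, and a finite control with states $\mathit{init}$ (initial), $\mathit{stop}$, and $(i,t)$, where $i$ is an instruction index and $t \in \{0,1\}$.
Step number $j = 2n+b$, counted from $0$, removes the first symbol $s$ and appends a word of length at most two, padded with $\square$ to length two.
\begin{itemize}
\item In state $\mathit{init}$ with $n < \ell$, append $s1$ if $b = 0$ and $s$ if $b = 1$.
With $n \geq \ell$, append $s\#$ and enter $(0,0)$.
\item In state $\mathit{stop}$, and in state $(i,t)$ if instruction $i$ halts, append nothing and enter $\mathit{stop}$.
\item In any other state $(i,t)$ with $s \neq \#$, append $s$.
As an exception, if $t = 0$ and instruction $i$ decrements counter $s$, append nothing and enter $(i,1)$.
\item In any other state $(i,t)$ with $s = \#$, an increment of counter $r$ appends $r\#$ and enters $(i',0)$.
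A decrement appends $\#$, and enters $(i',0)$ if $t = 1$ and $(i'',0)$ if $t = 0$.
\end{itemize}
Disregarding $\square$, the queue contains $1^\ell\#$ after step $2\ell$.
From then on, each pass through the queue up to $\#$ executes one instruction of $\mathcal{M}$, where the value of a counter is its number of occurrences in the queue.
Thus, $\mathit{stop}$ is entered iff $\mathcal{M}$ halts from $(\ell, 0, \ldots, 0)$.

Let $s_0 s_1 \ldots$ list all symbols that are ever in the queue, and let $q_j$ be the state before step $j$.
Step $j$ removes $s_j$ and appends $s_{2j+2}s_{2j+3}$.
Put $a_j = (q_j, s_{2j}, s_{2j+1})$ if $q_j \neq \mathit{stop}$, and $a_j = \dagger$ otherwise.
Let $j = 2n+b$.
If $a_j = \dagger$, then $a_{j+1} = \dagger$.
Otherwise $a_n \neq \dagger$, and $s_j$ is the component of $a_n$ selected by $b$.
In both cases $a_{j+1}$ is a fixed function of $a_j$, $a_n$, $b$, and $[n < \ell]$.
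\end{proof}

For the rest of the paper, $\Rec = (A, a_0, \dagger, F)$ is the recurrence from Lemma~\ref{lem:rec}.

\section{Continuous Two-stack Machines}
\label{sec:sm}

In this section we construct, for each $\ell$, a machine $\SM_\ell$ that stops from every configuration iff $\Rec$ halts on $\ell$.
Each of its two stacks is a number in the interval $J = [0,32]$.

\begin{definition}[Continuous Two-stack Machine ($\SM$)]
\label{def:sm}
Let $Q$ be a finite set of \emph{states}.
A \emph{configuration} is a triple $q(x,y)$ with $q \in Q$, \emph{main stack} $x \in J$, and \emph{scratch stack} $y \in J$.
All triples $q(32,32)$ are identified to one configuration $\bot$.
So the space $X$ of configurations consists of finitely many squares glued at a corner.

A \emph{continuous two-stack machine} $\SM$ is given by a continuous map $\Phi : X \to X$ with $\Phi(\bot) = \bot$, such that each square is covered by finitely many rational convex polygons (the \emph{pieces}), on each of which $\Phi$ is a rational affine map into one square.

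We write $Y \longrightarrow \Phi(Y)$, and say that $Y$ \emph{reaches} each member of its \emph{run} $Y, \Phi(Y), \Phi^2(Y), \ldots$.
A configuration is \emph{mortal} if it reaches $\bot$, and \emph{immortal} otherwise.
The machine is \emph{uniformly mortal} if $\Phi^n(X) = \{\bot\}$ for some $n$.
\end{definition}

\begin{problem}[Continuous Two-stack Machine Uniform Mortality]
\label{prb:sm}
Given a continuous two-stack machine $\SM$, is $\SM$ uniformly mortal?
\end{problem}

\subsection{Real Stacks}
\label{subsec:stacks}

As usual~\cite{Moo90,KCG94,SS95}, pushing is a contraction and popping is an expansion.
Fix $\lambda = 100$.
Division by $\lambda$ pushes a \emph{unit}, and the units on top of a stack form a counter.
Below the counter there should be a return address, encoded in the interval $[4,5]$.

\begin{definition}[Depth and Mantissa]
\label{def:depth}
Each $z \in (0,32]$ has a unique representation $z = \lambda^{-n}\mu$ with $n \in \bbN$ and $\mu \in [2,200)$.
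We call $\dep(z) = n$ the \emph{depth} and $\mu(z) = \mu$ the \emph{mantissa} of $z$.
The value $z$ is
\[ \text{\emph{exact} if } \mu(z) \in [4,5], \qquad
\text{\emph{broken} if } \mu(z) \geq 7, \qquad
\text{\emph{flagged} if } \mu(z) \in [8,84). \]
The value $0$ has depth $\infty$, and is neither exact, nor broken, nor flagged.
\end{definition}

Depth is a non-increasing function of $z$, and it is positive iff $z < 2$.
Pushing a unit does not change the mantissa.
Flagged values are broken, and $32$ is flagged.

\begin{definition}[Reading]
\label{def:read}
The functions $u, g : J \to J$ interpolate linearly between the following values.
\[
\begin{array}{c|cccccccccc}
z & 0 & 32/\lambda & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 32\\ \hline
u(z) & 0 & 32 & 32 & 32 & 32 & 4 & 5 & 32 & 32 & 32\\
g(z) & 0 & 0 & 0 & 32 & 0 & 0 & 0 & 0 & 32 & 32
\end{array}
\]
\end{definition}

We write $x \vee y$ for $\max(x,y)$.
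To read a stack $z$, the machine branches on whether $z < 2$, replaces $z$ by $u(z)$, and replaces the other stack $y$ by $y \vee g(z)$.
On an exact stack this pops a unit if there is one, and changes nothing else.
At the branching point $z = 2$ both branches lead to $\bot$, which makes the step continuous.
The price is that the other stack can be overwritten when $g(z) > 0$.
This is what we call a \emph{fault}.

\begin{lemma}[Properties of Reading]
\label{lem:read}
Let $z \in J$.
\begin{enumerate}
\item\label{read:bot} If $z = 2$ or $z \geq 7$, then $u(z) = g(z) = 32$.
\item\label{read:fault} If $g(z) > 0$, then $u(z) = 32$.
\item\label{read:unit} Let $z < 2$. Then $u(z) = \min(\lambda z, 32)$ has depth $\dep(z) - 1$.
If $z$ is broken, so is $u(z)$. Otherwise, $u(z) = \lambda z$ and $g(z) = 0$.
\item\label{read:addr} If $z \geq 2$, then $u(z) \in [4,32]$. If $z \in [4,5]$, then $u(z) = z$ and $g(z) = 0$.
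\end{enumerate}
\end{lemma}

\begin{proof}
Inspect the table. For (\ref{read:unit}), a value $z < 2$ that is not broken is smaller than $7/\lambda$.
\end{proof}

\begin{definition}[Return Addresses]
\label{def:addr}
An \emph{address} is an element $\rho$ of $\{\sU, \sD\} \times \{0,1\} \times A$.
Let $K$ be the number of addresses.
Divide $[4,5]$ into $K$ closed intervals $I_\rho$ of length $1/K$, with midpoints $m_\rho$.
For $y \in J$ and $z \in I_\rho$ put $s = 4K\,|z - m_\rho| \in [0,2]$ and
\[ \push_\rho(y) = m_\rho + \frac{y}{128K}, \qquad
\hat u(z) = 32\min(s,1), \qquad
\hat g(z) = 32\max(s-1,0). \]
\end{definition}

The value $z = \push_\rho(y)$ lies in the interior of $I_\rho$, with $\hat u(z) = y$ and $\hat g(z) = 0$.
At the endpoints of each $I_\rho$ we have $\hat u = \hat g = 32$.
As for reading, $\hat g(z) > 0$ implies $\hat u(z) = 32$.

The last operation is a scale-invariant test on the ratio of the stacks.
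It lets a flagged main stack damage the scratch stack when the two have about the same depth.

\begin{definition}[Comparison]
\label{def:cmp}
For $x, y \in J$ let $t_i = \lambda^i x/4$ and
\[ c(x,y) = \min\Bigl(32,\ y \vee \max_{i \in \{0,1,2\}} \min(t_i,\, 4y - t_i)\Bigr). \]
\end{definition}

\begin{lemma}[Properties of Comparison]
\label{lem:cmp}
Let $x, y \in J$ and $z = c(x,y)$.
\begin{enumerate}
\item\label{cmp:bound} We have $y \leq z \leq 2y$. In particular, if $y$ is flagged, then $z$ is broken.
\item\label{cmp:exact} If $x$ and $y$ are exact, then $z = y$.
\item\label{cmp:flag} If $z \neq y$ and $z$ is not broken, then $x$ is flagged.
\item\label{cmp:kill} If $x, y > 0$, $\mu(x) = 32$, $\mu(y) \in [4,32]$, and $\dep(x) - \dep(y) \in \{0,1,2\}$, then $z$ is broken.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\min(t, 4y-t)$ is at most $2y$, and it exceeds $y$ iff $y < t < 3y$.

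(\ref{cmp:bound}) The bounds follow. If $y$ is flagged and has depth $n$, then $\lambda^n z \in [8,168)$.

(\ref{cmp:exact}) Each $t_i$ is a power of $\lambda$ times a number in $[1,\frac54]$.
Each number between $y$ and $3y$ is a power of $\lambda$ times a number in $[4,15]$.
No number is of both forms.

(\ref{cmp:flag}) Since $32$ is broken, $z = \min(t_i, 4y - t_i) > y$ for some $i$.
Hence $z \leq t_i < 3y < 3z$.
For $n = \dep(z)$ we have $\lambda^n z \in [2,7)$.
So $\lambda^n t_i \in [2,21)$, that is, $\lambda^{n+i}x \in [8,84)$.

(\ref{cmp:kill}) Let $n = \dep(y)$ and $i = \dep(x) - n$.
Then $t_i = 8\lambda^{-n} \leq 4y - t_i$, so $z \geq t_i$.
Together with (\ref{cmp:bound}) this gives $\lambda^n z \in [8,64]$.
\end{proof}

\subsection{Nested Evaluation}
\label{subsec:machine}

Fix an input $\ell$, and let $a_0, a_1, \ldots$ be the sequence that $\Rec$ generates on $\ell$.

\begin{remark}[Naive Transfer]
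\label{rem:naive}
The obvious way to move a counter from one stack to the other is a loop $q(x,y) \longrightarrow q(\lambda x, y/\lambda)$.
This loop has the immortal configuration $q(0,0)$, whatever the rest of the machine does.
It is the real counterpart of the unbounded symbol search discussed in~\cite[Section~4]{Dud23}.
Hooper's remedy~\cite{Hoo66} is to restart the computation inside such a loop, so that a long enough loop witnesses halting.
\end{remark}

Accordingly, $\SM_\ell$ is a recursive procedure that calls itself in every iteration of every loop (cf.\ the recursive machines in~\cite{KO08,COT17}).
Given a main stack of depth $n$, it computes $a_n$ in three phases.
\begin{description}
\item[Ascent (states $\sU$)] Pop the $n$ units.
The number $j$ of units processed so far is kept as $\lfloor j/2 \rfloor$ units on the scratch stack and a bit $b = j \bmod 2$ in the state.
For each unit, a call on the scratch stack supplies $a_{\lfloor j/2 \rfloor}$, from which $a_{j+1}$ is obtained.\footnote{A similar recursion generates the Kolakoski sequence in small space~\cite{Nil12}.}
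If $\dagger$ appears, the machine stops.
\item[Descent (states $\sD$)] Restore the main stack, pushing two units for each unit on the scratch stack.
Each iteration makes a call and discards its result.
The state holds the number $h$ of units still to be pushed.
\item[Exit (states $\sT$ and $\sR$)] Test whether $n < \ell$, pop the return address, and resume the caller.
\end{description}
The two stacks are exchanged on each call and return, much as the mechanization in~\cite{Dud23} swaps stacks to avoid a mirrored machine.
The caller's bit is not part of the return address.
The callee carries it as $\beta$ and hands it back, so that a damaged address cannot change it.

\begin{definition}[The Machine $\SM_\ell$]
\label{def:machine}
The states of $\SM_\ell$ are $\sC_{\rho,\beta}$, $\sU_{\beta,a,b}$, $\sD_{\beta,a,h}$, $\sT_{\beta,a}$, and $\sR_{\beta,a,e}$, where $\rho$ is an address, $a \in A$, $\beta, b, e \in \{0,1\}$, and $h \in \{0,1,2\}$.
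Its steps are as follows.
\begin{description}
\item[(C)] $\sC_{\rho,\beta}(x,y)$ has the same successor as $\sU_{\beta,a_0,0}(x, \push_\rho(y))$.
\item[(U)] With $y' = y \vee g(x)$,
\[ \sU_{\beta,a,b}(x,y) \longrightarrow
\begin{cases}
\bot & \text{if } a = \dagger,\\
\sC_{(\sU,\beta,a),b}(y', u(x)) & \text{if } a \neq \dagger \text{ and } x < 2,\\
\sD_{\beta,a,b}(u(x), y') & \text{if } a \neq \dagger \text{ and } x \geq 2.
\end{cases} \]
\item[(D)] With $z = c(x,y)$ and $x' = \lambda^{-h}x \vee g(z)$,
\[ \sD_{\beta,a,h}(x,y) \longrightarrow
\begin{cases}
\sC_{(\sD,\beta,a),0}(u(z), x') & \text{if } z < 2,\\
\sT_{\beta,a}(x', u(z)) & \text{if } z \geq 2.
\end{cases} \]
\item[(T)] With $w = \max(0,\, 2 - |\lambda^\ell x - 10|)$ and $e = [\lambda^\ell x > 10]$,
\[ \sT_{\beta,a}(x,y) \longrightarrow \sR_{\beta,a,e}\bigl(x \vee 32(w-1),\ y \vee 32\min(w,1)\bigr). \]
\item[(R)] With $z = c(x,y)$,
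\[ \sR_{\beta,a,e}(x,y) \longrightarrow
\begin{cases}
\sU_{\beta',F(a',a,\beta,e),1-\beta}\bigl(\hat u(z),\ \lambda^{-\beta}x \vee \hat g(z)\bigr) & \text{if } z \in I_{(\sU,\beta',a')},\\
\sD_{\beta',a',2}\bigl(\hat u(z),\ x \vee \hat g(z)\bigr) & \text{if } z \in I_{(\sD,\beta',a')},\\
\bot & \text{if } z \notin [4,5].
\end{cases} \]
\end{description}
We omit subscripts of states when they do not matter.
\end{definition}

\begin{lemma}
\label{lem:basic}
$\SM_\ell$ is a continuous two-stack machine, computable from $\ell$, whose number of pieces is bounded independently of $\ell$. Moreover:
\begin{enumerate}
\item\label{basic:dead} The configurations $\sC(x,y)$ and $\sU(x,y)$ with $x \geq 7$, and $\sD(x,y)$, $\sT(x,y)$, and $\sR(x,y)$ with $y \geq 7$, reach $\bot$ within two steps.
\item\label{basic:main} If $\sT(x,y)$ is immortal, then its successor has main stack $x$.
\item\label{basic:test} If $x > 0$ and $\mu(x) \notin (8,12)$, then $\sT_{\beta,a}(x,y) \longrightarrow \sR_{\beta,a,e}(x,y)$ for some $e$.
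If $\mu(x) < 8$, then $e = [\dep(x) < \ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each case of each rule is a continuous, rational, piecewise affine map into one square.
The cases meet at $x = 2$ in (U) and (C), at $z = 2$ in (D), at $\lambda^\ell x = 10$ in (T), and at the endpoints of the intervals $I_\rho$ in (R).
There, all adjacent cases give $\bot$.
Every rule gives $\bot$ for $x = y = 32$.
Hence the step map is well defined and continuous.
The input $\ell$ occurs only in the coefficient $\lambda^\ell$ of rule (T), which gives the bound on the number of pieces.

Claim (\ref{basic:dead}) follows from Lemma~\ref{lem:read}(\ref{read:bot}) and $c(x,y) \geq y$.
For (\ref{basic:main}), the main stack changes only if $w > 1$, and then the new scratch stack is $32$.
For (\ref{basic:test}), $w > 0$ means $\lambda^\ell x \in (8,12)$.
If $\mu(x) < 8$, then $\lambda^\ell x < 8$ for $\dep(x) \geq \ell$, and $\lambda^\ell x \geq 200$ for $\dep(x) < \ell$.
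\end{proof}

\begin{definition}[Call, Rank, Return]
\label{def:call}
A \emph{call} is a configuration $\sC_{\rho,\beta}(x,y)$.
Its \emph{argument} is $x$, and its \emph{rank} is $2\dep(x) + \beta$.
For $j \in \bbN$ with $j \leq \dep(x)$, its \emph{$j$-th stage} is the configuration
\[ Y_j = \sU_{\beta,\,a_j,\,j \bmod 2}\bigl(\min(\lambda^j x, 32),\ \lambda^{-\lfloor j/2 \rfloor}\push_\rho(y)\bigr). \]
The call \emph{returns} if $n = \dep(x)$ is finite, $x$ is not broken, and the call reaches
\begin{align*}
&\sU_{\beta',\,F(a',a_n,\beta,[n<\ell]),\,1-\beta}(y,\ \lambda^{-\beta}\bar x) && \text{if } \rho = (\sU,\beta',a'),\\
&\sD_{\beta',a',2}(y,\ \bar x) && \text{if } \rho = (\sD,\beta',a'),
\end{align*}
where $\bar x = \lambda^{-n}u(\mu(x))$.
\end{definition}

By Lemma~\ref{lem:read}(\ref{read:addr}), we have $\dep(\bar x) = \dep(x)$ and $\mu(\bar x) \in [4,32]$, and $\bar x = x$ if $x$ is exact.
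A call has the same successor as its stage $Y_0$.
Consecutive stages are linked as follows.

\begin{lemma}
\label{lem:stage}
Consider a call with argument $x$, and let $j < \dep(x)$, $a_j \neq \dagger$, and $g(\lambda^j x) = 0$.
Then the successor of $Y_j$ is a call of rank $j$ with an exact argument.
If this call returns, then $Y_j$ reaches $Y_{j+1}$.
\end{lemma}

\begin{proof}
Let $j = 2n+b$ with $b \in \{0,1\}$.
Since $\lambda^j x < 2$, the successor of $Y_j$ is
\[ \sC_{(\sU,\beta,a_j),b}\bigl(\lambda^{-n}\push_\rho(y),\ \min(\lambda^{j+1}x, 32)\bigr). \]
The claim follows from $F(a_j, a_n, b, [n<\ell]) = a_{j+1}$ and $n + b = \lfloor (j+1)/2 \rfloor$.
\end{proof}

\begin{example}
\label{xmp:run}
Let $a_1 \neq \dagger$, $y_0 = \push_\rho(y)$, $\sigma = (\sU,0,a_0)$, and $y_1 = \push_\sigma(4)$.
A call with the exact argument $4/\lambda$ of depth $1$ makes one nested call:
\begin{align*}
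\sC_{\rho,0}(4/\lambda, y) &\longrightarrow \sC_{\sigma,0}(y_0, 4) \longrightarrow \sD_{0,a_0,0}(y_0, y_1) \longrightarrow \sT_{0,a_0}(y_0, y_1) \longrightarrow \sR_{0,a_0,[0<\ell]}(y_0, y_1)\\
&\longrightarrow \sU_{0,a_1,1}(4, y_0) \longrightarrow \sD_{0,a_1,1}(4, y_0) \longrightarrow \sT_{0,a_1}(4/\lambda, y_0) \longrightarrow \sR_{0,a_1,[1<\ell]}(4/\lambda, y_0).
\end{align*}
The next step pops $\rho$ and resumes the caller with the result $a_1$.
\end{example}

\begin{lemma}
\label{lem:nonhalt}
If $\Rec$ does not halt on $\ell$, then $\SM_\ell$ has an immortal configuration.
\end{lemma}

\begin{proof}
We show by induction on the rank that every call $\sC_{\rho,\beta}(x,y)$ with an exact argument returns.
Let $n = \dep(x)$.
By Lemma~\ref{lem:read}(\ref{read:unit}), Lemma~\ref{lem:stage}, and the induction hypothesis, $Y_0$ reaches $Y_n$, whose successor is
\[ \sD_{\beta,\,a_n,\,n \bmod 2}\bigl(\mu(x),\ \lambda^{-\lfloor n/2 \rfloor}\push_\rho(y)\bigr). \]
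Both stacks are exact.
So the comparison has no effect by Lemma~\ref{lem:cmp}(\ref{cmp:exact}), and no fault occurs.
Each nested call of the descent has an exact argument and rank less than $n$.
It therefore returns with its argument unchanged, and both stacks remain exact.
After $\lfloor n/2 \rfloor$ such calls the run arrives at $\sT_{\beta,a_n}(x, \push_\rho(y))$.
Lemma~\ref{lem:basic}(\ref{basic:test}) and rule (R) complete the return.

Now consider a call with argument $0$.
By Lemma~\ref{lem:stage}, its run contains the pairwise distinct stages $Y_1, Y_2, \ldots$.
A run that reaches $\bot$ contains only finitely many configurations, so this call is immortal.
\end{proof}

\subsection{Immortal Runs}
\label{subsec:faults}

For the converse of Lemma~\ref{lem:nonhalt} we have to consider arbitrary configurations, and with them faults.

\begin{example}
\label{xmp:fault}
For $a \neq \dagger$ and $x \in [6,7]$ we have $\sU_{\beta,a,b}(x,y) \longrightarrow \sD_{\beta,a,b}(32,\ y \vee 32(x-6))$.
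As $x$ varies, the new scratch stack takes every value in $[y,32]$.
This includes every exact value of smaller depth than $y$, with arbitrary return addresses below the counter.
\end{example}

\begin{remark}
Example~\ref{xmp:fault} shows what the comparison is for.
Without it, the descent from $\sD(32,y')$ could be completed, producing a flagged main stack of depth about $2\dep(y')$.
A second fault, in rule (R), could replace this stack by an exact one of almost the same depth.
In this way, depth lost by entering nested calls could be regained.
With the comparison, the descent stops when the depths of the two stacks meet (Lemma~\ref{lem:faulty}).
The comparison can itself alter the scratch stack, and Lemmas~\ref{lem:flagged} and~\ref{lem:exit} show that this is fatal as well.
\end{remark}

We proceed by induction on the rank of calls.
For $k \in \bbN$ consider the statement
\[ H(k): \quad \text{every immortal call of rank less than $k$ returns.} \]
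Lemmas~\ref{lem:ascent}--\ref{lem:exit} derive consequences of $H(k)$, and Lemma~\ref{lem:return} closes the induction.
We use tacitly that every configuration reached from an immortal one is immortal.

\begin{lemma}[Ascent]
\label{lem:ascent}
Assume $H(k)$.
Consider an immortal call with argument $x$, and let $n \leq \min(k, \dep(x))$.
Then the run of $Y_0$ passes through the stages $Y_0, \ldots, Y_n$, and these are immortal.
In particular, $a_n \neq \dagger$.
If $n = \dep(x)$, then $x$ is not broken.
\end{lemma}

\begin{proof}
The stage $Y_0$ is immortal, because it has the same successor as the call.
Let $j < n$ and let $Y_j$ be immortal.
Then $a_j \neq \dagger$, and the successor of $Y_j$ is a call of rank at most $j$.
By $H(k)$ it returns, to a configuration $\sU(u(\lambda^j x), \cdot)$.
So $u(\lambda^j x) \neq 32$ by Lemma~\ref{lem:basic}(\ref{basic:dead}), and $g(\lambda^j x) = 0$ by Lemma~\ref{lem:read}(\ref{read:fault}).
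By Lemma~\ref{lem:stage}, $Y_j$ reaches $Y_{j+1}$.

If $n = \dep(x)$, then the main stack of $Y_n$ is $\min(\mu(x), 32)$, which is less than $7$ by Lemma~\ref{lem:basic}(\ref{basic:dead}).
\end{proof}

\begin{lemma}[Descent]
\label{lem:descent}
Assume $H(k)$.
Let $\sD_{\beta,a,h}(x,y)$ be immortal, where $2\dep(y) \leq k+1$.
\begin{enumerate}
\item\label{desc:step} The value $z = c(x,y)$ is not broken, and the configuration reaches
\[ \sT_{\beta,a}(\lambda^{-h}x,\ u(z)) \ \text{ if } \dep(z) = 0, \qquad
\sD_{\beta,a,2}\bigl(\lambda^{-h}x,\ \lambda^{1-\dep(z)}u(\mu(z))\bigr) \ \text{ otherwise.} \]
\item\label{desc:all} The configuration reaches $\sT_{\beta,a}(\lambda^{-m}x, y')$ for some $y'$ and some $m \leq h + 2\dep(y)$.
If $x$ is not flagged, then $m = h + 2\dep(y)$.
If in addition $y$ is exact, then $y' = \mu(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{desc:step}) Since $z \geq y$, we have $\dep(z) \leq \dep(y)$.
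If $\dep(z) = 0$, then the successor is $\sT(\cdot, u(z))$.
So $u(z) < 7$ by Lemma~\ref{lem:basic}(\ref{basic:dead}), and Lemma~\ref{lem:read} gives $z < 7$ and $g(z) = 0$.

Otherwise, the successor is a call with argument $u(z)$ and rank $2(\dep(z) - 1) < k$.
It returns, so $u(z)$ is not broken.
By Lemma~\ref{lem:read}(\ref{read:unit}), $z$ is not broken, $u(z) = \lambda z$, and $g(z) = 0$.
The call therefore returns to the stated configuration.

(\ref{desc:all}) Apply (\ref{desc:step}) repeatedly.
Each use of its second case lowers the depth of the scratch stack.
So this case is used $r \leq \dep(y)$ times, and $m = h + 2r$.
If $x$ is not flagged, then neither are the later main stacks of this iteration, and all its comparisons have no effect by Lemma~\ref{lem:cmp}(\ref{cmp:flag}).
Then the depth drops by exactly one each time, and an exact mantissa is preserved.
\end{proof}

\begin{lemma}[Descent after a Fault]
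\label{lem:faulty}
Assume $H(k)$.
If $2\dep(y) \leq k+1$, then $\sD_{\beta,a,h}(32,y)$ is mortal.
\end{lemma}

\begin{proof}
Suppose that it is immortal, and let $z = c(32,y)$ and $n = \dep(z)$.
\begin{description}
\item[Case $n = 0$] By Lemmas~\ref{lem:descent}(\ref{desc:step}) and~\ref{lem:basic}(\ref{basic:test}), the run arrives at $\sR(32\lambda^{-h}, u(z))$, where $u(z) \in [4,32]$.
The depths of the two stacks differ by $h \in \{0,1,2\}$.
By Lemma~\ref{lem:cmp}(\ref{cmp:kill}) the comparison gives a broken value, so the successor is $\bot$, a contradiction.
\item[Case $n > 0$] By Lemma~\ref{lem:descent}(\ref{desc:step}), the run contains configurations $\sD_{\beta,a,2}(x_i,y_i)$ for $i = 1, \ldots, n$ with
\[ x_i = 32\lambda^{-(h+2i-2)}, \qquad \dep(y_i) = n - i, \qquad \mu(y_i) \in [4,32]. \]
Here we use that $c(x_i,y_i) \in [y_i, 2y_i]$ has the same depth as $y_i$.
The difference $\dep(x_i) - \dep(y_i) = h + 3i - 2 - n$ is at most $2$ for $i = 1$, is at least $0$ for $i = n$, and grows in steps of $3$.
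So it lies in $\{0,1,2\}$ for some $i$.
Then $c(x_i,y_i)$ is broken by Lemma~\ref{lem:cmp}(\ref{cmp:kill}), which contradicts Lemma~\ref{lem:descent}(\ref{desc:step}).\qedhere
\end{description}
\end{proof}

\begin{lemma}[Flagged Scratch Stack]
\label{lem:flagged}
Assume $H(k)$, and let $y$ be flagged.
\begin{enumerate}
\item\label{flag:down} If $2\dep(y) \leq k+1$, then $\sD_{\beta,a,h}(x,y)$ is mortal.
\item\label{flag:up} If $2\dep(y) + b \leq k+1$, then $\sU_{\beta,a,b}(x,y)$ is mortal.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{flag:down}) The value $c(x,y)$ is broken by Lemma~\ref{lem:cmp}(\ref{cmp:bound}), so the claim follows from Lemma~\ref{lem:descent}(\ref{desc:step}).

(\ref{flag:up}) Suppose that the configuration is immortal, and let $y' = y \vee g(x)$.
Each of the following cases is contradictory.
\begin{description}
\item[Case $x \geq 2$] The successor is $\sD(u(x), y')$.
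If $g(x) = 0$, it is mortal by (\ref{flag:down}).
Otherwise $u(x) = 32$, and it is mortal by Lemma~\ref{lem:faulty}.
\item[Case $x < 2$ and $\dep(y') = \dep(y)$] The successor is a call with argument $y'$, which is broken because $\mu(y') \geq \mu(y)$.
From $2\dep(y') \leq k+1$ we get $\dep(y') \leq k$.
So this call is mortal by Lemma~\ref{lem:ascent}.
\item[Case $x < 2$ and $\dep(y') < \dep(y)$] Here $g(x) > 0$, so $u(x) = 32$.
The successor is a call of rank $2\dep(y') + b \leq k-1$.
It returns to a configuration $\sU(32, \cdot)$, which is mortal.\qedhere
\end{description}
\end{proof}

\begin{lemma}[Exit]
\label{lem:exit}
Assume $H(k)$.
Let $\sT_{\beta,a}(x,y)$ be immortal, where $2\dep(x) + \beta \leq k$.
Then $x$ is not flagged, the successor is of shape $\sR_{\beta,a,e}(x,y)$, and $c(x,y) = y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(\ref{basic:main}), the successor is $\sR_{\beta,a,e}(x,y')$ for some $e$ and $y'$.
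It is immortal, so $z = c(x,y') \in [4,5]$.
If $\hat g(z) > 0$, then the next configuration is $\sU(32,\cdot)$ or $\sD(32,\ x \vee \hat g(z))$.
These are mortal by Lemmas~\ref{lem:basic}(\ref{basic:dead}) and~\ref{lem:faulty}.
Hence $\hat g(z) = 0$, and the next configuration is of shape
\[ \sU_{\beta',a'',1-\beta}(\hat u(z),\ \lambda^{-\beta}x) \qquad\text{or}\qquad \sD_{\beta',a',2}(\hat u(z),\ x). \]
We have $2\dep(\lambda^{-\beta}x) + (1 - \beta) = 2\dep(x) + \beta + 1 \leq k+1$.
In both cases Lemma~\ref{lem:flagged} shows that $x$ is not flagged.
Then $y' = y$ by Lemma~\ref{lem:basic}(\ref{basic:test}), and $z = y$ by Lemma~\ref{lem:cmp}(\ref{cmp:flag}).
\end{proof}

\begin{lemma}
\label{lem:return}
Every immortal call of finite rank returns.
\end{lemma}

\begin{proof}
The statement $H(0)$ is vacuous.
Assume $H(k)$, and let $\sC_{\rho,\beta}(x,y)$ be an immortal call of rank $k = 2n + \beta$.
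By Lemma~\ref{lem:ascent}, $x$ is not broken, and the call reaches the successor of its stage $Y_n$, which is
\[ \sD_{\beta,\,a_n,\,n \bmod 2}\bigl(u(\mu(x)),\ \lambda^{-\lfloor n/2 \rfloor}\push_\rho(y) \vee g(\mu(x))\bigr). \]
By Lemma~\ref{lem:faulty} we have $u(\mu(x)) \neq 32$, and therefore $g(\mu(x)) = 0$.
By Lemma~\ref{lem:descent}(\ref{desc:all}), the run arrives at $\sT_{\beta,a_n}(\lambda^{-m}u(\mu(x)), y')$ with $m \leq n$.
Lemma~\ref{lem:exit} applies, so $u(\mu(x))$ is not flagged, and hence lies in $[4,8)$.
Now Lemma~\ref{lem:descent}(\ref{desc:all}) gives $m = n$ and $y' = \push_\rho(y)$.
By Lemma~\ref{lem:basic}(\ref{basic:test}), the next configuration is
\[ \sR_{\beta,a_n,[n<\ell]}(\bar x,\ \push_\rho(y)). \]
Its comparison has no effect by Lemma~\ref{lem:exit}, so rule (R) completes the return.
This proves $H(k+1)$.
\end{proof}

It remains to exclude runs that survive on calls of small rank alone, for example by popping an endless supply of forged return addresses.

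\begin{lemma}
\label{lem:deep}
For every $N \in \bbN$, every immortal configuration reaches a call whose argument has depth at least $N$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:return}, $H(k)$ holds for all $k$.
So Lemmas~\ref{lem:descent}--\ref{lem:exit} apply whenever the depths in their hypotheses are finite.
Suppose that all calls in the run of some immortal configuration have arguments of depth less than $N$.
Then all of them return.

In this run we always have $g(x) = 0$ at configurations $\sU(x,y)$, and $\hat g(z) = 0$ in rule (R).
Indeed, the successor would otherwise be $\sU(32,\cdot)$, or a call that returns to $\sU(32,\cdot)$, or $\sD(32,y')$ with $y' > 0$.
All of these are mortal.

We refer to $\sU_{\beta,a,b}(x,y)$ and $\sD_{\beta,a,b}(x,y)$ as \emph{loop configurations} of \emph{weight} $2\dep(y) + b$.
The run contains a loop configuration, because calls return, $\sT$ leads to $\sR$, and $\sR$ leads to a loop configuration.
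Since $c(x,y) \leq 2y$, a comparison lowers the depth by at most one.
So a loop configuration with $\dep(y) \geq 2$ is followed, within two steps, by a call whose argument has depth at least $\dep(y) - 2$.
Hence the weights in the run have a finite maximum $m$.

Consider a loop configuration of weight $m$ in the run.
If it is $\sU(x,y)$ with $x < 2$, then the next call returns to a loop configuration of weight $m+1$, which is impossible.
If it is $\sU(x,y)$ with $x \geq 2$, then its successor is a $\sD$-configuration of weight $m$.
So the run contains some $\sD_{\beta,a,h}(x,y)$ of weight $m$.

Here $x$ is not flagged.
This holds by definition if $x = 0$, and by Lemmas~\ref{lem:descent}(\ref{desc:all}) and~\ref{lem:exit} if $x > 0$.
By Lemmas~\ref{lem:descent}(\ref{desc:all}) and~\ref{lem:basic}(\ref{basic:main}), the run arrives at an $\sR$-configuration with main stack $\lambda^{-m}x$, which has depth at least $m$.
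Its successor is a loop configuration of weight at least $2m+1$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:machine}
The map $\ell \mapsto \SM_\ell$ is a many-one reduction from $\Rec$-halting (Problem~\ref{prb:rec}) to uniform mortality (Problem~\ref{prb:sm}). More precisely:
\begin{enumerate}
\item\label{mach:halt} If $\Rec$ halts on $\ell$, then $\SM_\ell$ is uniformly mortal.
\item\label{mach:nonhalt} If $\Rec$ does not halt on $\ell$, then $\SM_\ell$ has an immortal configuration.
\item\label{mach:aper} Every immortal configuration of $\SM_\ell$ reaches infinitely many distinct configurations.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (\ref{mach:nonhalt}) is Lemma~\ref{lem:nonhalt}.
Suppose that $Y$ is immortal, and let $N \in \bbN$.
By Lemma~\ref{lem:deep}, $Y$ reaches a call whose argument has depth at least $N$.
By Lemmas~\ref{lem:return} and~\ref{lem:ascent}, we have $a_N \neq \dagger$, and $Y$ reaches the pairwise distinct stages $Y_1, \ldots, Y_N$ of this call.
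This proves (\ref{mach:aper}).
It also shows that all configurations are mortal if $\Rec$ halts on $\ell$.

For uniformity, let $V$ be the set of configurations in which both stacks exceed $7$.
It is an open neighborhood of $\bot$, and $\Phi^2(V) = \{\bot\}$ by Lemma~\ref{lem:basic}(\ref{basic:dead}).
If all configurations are mortal, then the open sets $\Phi^{-n}(V)$ cover the compact space $X$.
Finitely many of them suffice, which proves (\ref{mach:halt}).
\end{proof}

\begin{corollary}
Uniform mortality of continuous two-stack machines (Problem~\ref{prb:sm}) is undecidable.
\end{corollary}

\begin{remark}
In~\cite{Dud23}, a machine is uniformly bounded if there is a common bound on the number of configurations reachable from any one configuration.
By Lemma~\ref{lem:machine}, $\SM_\ell$ has this property iff it is uniformly mortal.
\end{remark}

\section{Piecewise Affine Maps}
\label{sec:pam}

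In this section we turn $\SM_\ell$ into an instance of the following problem.

\begin{problem}[Planar Stability]
\label{prb:pam}
Given a continuous piecewise affine map $f : \bbR^2 \to \bbR^2$ with $f(0) = 0$, is $f$ globally convergent (respectively globally asymptotically stable, mortal, nilpotent)?
\end{problem}

\subsection{Planar Embedding}

The squares of a configuration space have only one corner in common.
So they can be arranged in a fan around the origin, and the plane retracts onto this fan.

\begin{lemma}
\label{lem:embed}
Let $X$ be the configuration space for the state set $\{1, \ldots, M\}$.
There are continuous, rational, piecewise affine maps $\iota : X \to \bbR^2$ and $\pi : \bbR^2 \to X$ such that $\iota(\bot) = 0$ and $\pi \circ \iota$ is the identity.
\end{lemma}

\begin{proof}
Let $v_i = (i,1) \in \bbR^2$, and define
\[ \iota(q(x,y)) = (32-x)\,v_{3q} + (32-y)\,v_{3q+1}. \]
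Write $s^* = \max(32-s, 0)$.
For $q \in \{1, \ldots, M\}$ and $r, s, t \geq 0$ define
\begin{align*}
\pi(r\,v_{3q-1} + s\,v_{3q}) &= q(s^*, 32),\\
\pi(s\,v_{3q} + t\,v_{3q+1}) &= q(s^*, t^*),\\
\pi(t\,v_{3q+1} + r\,v_{3q+2}) &= q(32, t^*),
\end{align*}
and let $\pi = \bot$ outside the cone spanned by $v_2$ and $v_{3M+2}$.
The formulas agree on the rays through $v_{3q}$ and $v_{3q+1}$, and they give $\bot$ on the rays through $v_{3q-1}$ and $v_{3q+2}$.
Hence $\pi$ is well defined and continuous.
The second formula shows that $\pi \circ \iota$ is the identity.
\end{proof}

\subsection{Main Result}

We now put the three reductions together.

\begin{theorem}
\label{thm:main}
There are a constant $\kappa$ and an algorithm that transforms each instance of the Turing machine halting problem into a continuous piecewise affine map $f : \bbR^2 \to \bbR^2$ with the following properties.
\begin{enumerate}
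\item\label{main:shape} The map $f$ has at most $\kappa$ pieces and bounded image, it vanishes on a fixed neighborhood of $0$, and $0$ is its only periodic point.
\item\label{main:halt} If the machine halts, then $f$ is nilpotent, mortal, globally asymptotically stable, and globally convergent.
\item\label{main:nonhalt} If the machine does not halt, then $f$ has none of these four properties.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rec}, compute $\ell$ such that the given machine halts iff $\Rec$ halts on $\ell$.
Let $\Phi$ be the step map of $\SM_\ell$.
Its configuration space does not depend on $\ell$, and neither do the maps $\iota$ and $\pi$ of Lemma~\ref{lem:embed}.
Put
\[ f = \iota \circ \Phi^2 \circ \pi, \qquad \text{so that} \qquad f^n = \iota \circ \Phi^{2n} \circ \pi \quad \text{for } n \geq 1. \]

(\ref{main:shape}) The map $f$ is continuous and piecewise affine, and it is computable from $\ell$.
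The number of pieces of a composition is at most the product of the numbers of pieces of its factors.
So Lemma~\ref{lem:basic} yields the bound $\kappa$.
The image of $f$ lies in the compact set $\iota(X)$.
With $V$ as in the proof of Lemma~\ref{lem:machine}, $f$ vanishes on the neighborhood $\pi^{-1}(V)$ of $0$.
A periodic point of $f$ is of the form $\iota(Y)$, where $Y$ is periodic under $\Phi$.
By Lemma~\ref{lem:machine}(\ref{mach:aper}), $Y$ is mortal, and hence $Y = \bot$.

(\ref{main:halt}) By Lemma~\ref{lem:machine}(\ref{mach:halt}), $f$ is nilpotent, and therefore mortal and globally convergent.
The origin is Lyapunov stable, because only finitely many iterates of $f$ are nonzero, and each of them is continuous and fixes $0$.

(\ref{main:nonhalt}) By Lemma~\ref{lem:machine}(\ref{mach:nonhalt}), there is an immortal configuration $Y$.
Since $\iota$ is injective, the orbit of $\iota(Y)$ does not contain $0$.
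So it never enters $\pi^{-1}(V)$, and does not converge to $0$.
Each of the four properties implies global convergence.
\end{proof}

\begin{corollary}
\label{cor:main}
All four versions of planar stability (Problem~\ref{prb:pam}) are undecidable, even for maps with at most $\kappa$ pieces.
Nilpotence is \textsf{RE}-complete under many-one reductions.
\end{corollary}

\begin{proof}
Hardness is Theorem~\ref{thm:main}.
Nilpotence is recursively enumerable, because for each $n$ one can compute the pieces of $f^n$ and check whether $f^n$ vanishes on each of them.
\end{proof}

\begin{remark}
L\"ofberg~\cite[Section~IV]{Lof26} effectively realizes every rational continuous piecewise affine map of $\bbR^d$ that fixes $0$ as the closed loop of a horizon-one linear model predictive controller with $d$ states and $2d$ inputs.
By Corollary~\ref{cor:main}, global asymptotic stability of such controllers is undecidable with two states and four inputs, in place of three and six.
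\end{remark}

\subsection{Consequences in Dimension Three}

Since the third coordinate is no longer needed for the simulation, it can be used to amplify the difference between the two outcomes.
Let $f$ be a map from Theorem~\ref{thm:main}.
Fix a rational $\delta > 0$, independent of the instance, such that $f(p) = 0$ for $\|p\|_\infty < \delta$.
Put $\chi(p) = \min(1, \|p\|_\infty/\delta)$.
If $f$ is not nilpotent, then some orbit in the image of $f$ satisfies $\chi = 1$ throughout.

A map is \emph{conewise linear} if it is linear on each of finitely many polyhedral cones that cover its domain.

\begin{corollary}
\label{cor:cone}
For rational, continuous, conewise linear maps of $\bbR^3$ with a fixed number of cones, Lyapunov stability of $0$, local asymptotic stability of $0$, and boundedness of all orbits are undecidable.
\end{corollary}

\begin{proof}
For $p \in \bbR^2$ let $G(p,t) = 2t\,(f(p/t), \chi(p/t))$ if $t > 0$, and $G(p,t) = 0$ if $t \leq 0$.
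This map is conewise linear with a bounded number of cones.
It is continuous, because $f$ and $\chi$ are bounded.
While $t > 0$ and $\chi(p/t) = 1$, the quotient $p/t$ evolves by $f$, and $t$ doubles.
Once $\chi(p/t) < 1$, the next point is of the form $(0,t')$, and the one after it is $0$.

So $G$ is nilpotent if $f$ is, and then it has all three properties.
Otherwise, there is a point $p$ with $G^n(\varepsilon p, \varepsilon) = 2^n\varepsilon\,(f^n(p), 1)$ for all $n$ and all $\varepsilon > 0$, and $G$ has none of them.
\end{proof}

Koiran~\cite{Koi01} showed that the topological entropy of continuous piecewise affine maps cannot be approximated in dimension four.
Coupling a possibly nilpotent map to a chaotic one, in the manner of that work, now succeeds in dimension three.

\begin{corollary}
\label{cor:entropy}
No algorithm distinguishes rational, continuous, piecewise affine self-maps of a box in $\bbR^3$ with topological entropy $0$ from those with topological entropy at least $\log 2$.
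\end{corollary}

\begin{proof}
Let $B$ be a rational square containing the image of $f$.
On $B \times [0,1]$ define $E(p,t) = (f(p), \min(2t,\, 2-2t,\, \chi(p)))$.
If $f^n = 0$, then $E^{n+1} = 0$, and the entropy is $0$.
Otherwise, choose $p \in B$ with $\chi = 1$ along its orbit.
For starting points in $\{p\} \times [0,1]$, the last coordinate evolves by the tent map, whose entropy is $\log 2$.
So separated sets for the tent map give separated sets of the same size for $E$.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We have reduced Turing machine halting to global convergence, global asymptotic stability, mortality, and nilpotence of continuous piecewise affine maps of the plane (Theorem~\ref{thm:main}).
This goes beyond~\cite{BBKPT01,BBKT01} in three respects.

First, the classification by dimension is now complete for continuous maps.
The four problems are decidable in dimension one and undecidable from dimension two on.

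Second, the hard instances are very restricted.
They have a fixed number of pieces, and the only varying datum is the coefficient $\lambda^\ell$ in rule (T).
Their behavior near the origin and at infinity is trivial, and they have no periodic orbit that could certify instability.

Third, Turing machine immortality is not needed as an intermediate problem.
Following~\cite{Dud23}, nested simulation leads directly from halting to a uniform bound.
Halving recurrences keep this step small enough to be proved by hand, faults included.
Unlike in~\cite{Dud23}, the argument is classical and has not been mechanized.

Some questions remain.
Our maps fold and collapse parts of the plane, so the result says nothing about piecewise affine homeomorphisms.
We have not tried to minimize $\kappa$.
Finally, the construction needs both stacks, and does not address the four problems for discontinuous maps in dimension one.

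\end{document}
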